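\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Connectedness and monodromy of Kapranov intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a product of forgetful maps on $\Mbar_{0,n}$ has connected fibers whenever a strict Hall-type inequality holds. It follows that the algebraic closure, in the function field of $\Mbar_{0,n}$, of a field generated by cross-ratios is again generated by cross-ratios. We deduce a product formula for the number of irreducible components of a general intersection of pulled-back $\psi$-divisors, and we show that a large class of the enumerative problems counted by Kapranov degrees have full symmetric Galois group. We also show that the cross-ratio degree of a quadrangulated sphere is the beta invariant of the associated planar graph. The main tool is a localization of differential relations among forgetful maps to the components of a stable curve.
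\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar_{0,S}$ be the moduli space of stable rational curves marked by a finite set $S$, and let $M_{0,S}$ be the open subset of smooth curves. When $S=[n]=\{1,\dots,n\}$ we write $\Mbar_{0,n}$. A pair $(S,i)$ with $i\in S\subseteq[n]$ and $|S|\geq 4$ determines morphisms
\[
\Mbar_{0,n}\xrightarrow{\ f_S\ }\Mbar_{0,S}\xrightarrow{\ |\psi_i|\ }\PP^{|S|-3}.
\]
The first forgets the markings outside $S$. The second is Kapranov's birational morphism, which is an open embedding on $M_{0,S}$ \cite{Kapranov}. Following Brakensiek, Eur, Larson and Li \cite{BELL}, we set $X_{S,i}=f_S^*\psi_i$ and call an intersection number of $n-3$ such classes a \emph{Kapranov degree}. If $|S|=4$, then $f_S$ is a cross-ratio, and we write $X_S$ for $X_{S,i}$. For sets $S_1,\dots,S_k$ and $J\subseteq[k]$, we abbreviate $S_J=\bigcup_{j\in J}S_j$.

\begin{definition}
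Pairs $(S_1,i_1),\dots,(S_k,i_k)$ satisfy the \emph{Cerberus condition} if $|S_J|\geq|J|+3$ for every nonempty $J\subseteq[k]$. A nonempty $J$ is \emph{tight} if equality holds. A \emph{Kapranov intersection} is an intersection $D_1\cap\dots\cap D_k$ of general divisors $D_j\in|X_{S_j,i_j}|$.
\end{definition}

By \cite[Theorem A]{BELL}, a Kapranov intersection is nonempty exactly when the Cerberus condition holds. We ask what its irreducible components are and, when it is finite, how monodromy permutes its points. The closest earlier work is the following.
\begin{enumerate}[label=(\roman*)]
\item Bruno and Mella \cite{BM} conjectured that every fibration of $\Mbar_{0,n}$ factors through a product of forgetful maps. They treated fibrations with linear fibers, and showed that the fibers of a product of forgetful maps can be curves of arbitrarily large genus.
\item Lubbes, Makhul, Schicho and Warren \cite{LMSW} counted the irreducible components of the space of complex planar realizations of a graph with general edge lengths.
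\item For general polynomials with given supports, Khovanskii \cite{Khovanskii} counted the components of the zero locus, and Esterov \cite{Esterov} proved that reduced irreducible square systems have full symmetric Galois group.
\end{enumerate}

Our first result is a connectedness theorem.

\begin{maintheorem}\label{thm:connected}
Let $U_1,\dots,U_k\subseteq[n]$ be sets of size at least $4$ such that
\begin{equation}\label{eq:strict}\tag{strict}
|U_J|-3>\sum_{j\in J}(|U_j|-3)\quad\text{for all $J\subseteq[k]$ with $|J|\geq2$.}
\end{equation}
Then $(f_{U_1},\dots,f_{U_k})\colon\Mbar_{0,n}\to\prod_j\Mbar_{0,U_j}$ is surjective, and all of its fibers are connected.
\end{maintheorem}

The families satisfying \eqref{eq:strict} index the flats of the algebraic matroid of cross-ratios; see \cite[Section 2]{BELL}. Theorem~\ref{thm:connected} thus says that every flat gives a fibration of $\Mbar_{0,n}$. It determines, up to birational equivalence, the Stein factorization of an arbitrary product of forgetful maps (Corollary~\ref{cor:closure}). Applied to the most degenerate fibers, it shows that the trivalent trees with prescribed restrictions to $U_1,\dots,U_k$ are connected by nearest neighbor interchanges (Corollary~\ref{cor:trees}).

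Bertini's theorem does not apply directly, since a cross-ratio maps to a curve. Our proof, in Section~\ref{sec:connected}, begins with a standard use of purity: if the fibers were disconnected, some covector on the target would pull back to zero along a whole connected component of a fiber. We then show that such a relation splits over the components of a stable curve, and that this forces it to occur in codimension at least two.

\medskip
Our second result counts the components of every Kapranov intersection.

\begin{maintheorem}\label{thm:components}
Suppose that $(S_1,i_1),\dots,(S_k,i_k)$ satisfy the Cerberus condition. Then the maximal tight sets $J_1,\dots,J_r$ are pairwise disjoint, and the Kapranov intersection has exactly
\[
\prod_{a=1}^r\ \int_{\Mbar_{0,S_{J_a}}}\prod_{j\in J_a}X_{S_j,i_j}
\]
irreducible components. In particular, it is irreducible if no tight set has two or more elements.
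\end{maintheorem}

For a graph on $[v]$, assigning $\{a,b,a+v,b+v\}$ to each edge $ab$ turns spherical edge lengths into cross-ratios \cite{GGS}. In this case Theorem~\ref{thm:components} is the spherical counterpart of \cite[Theorem 1]{LMSW}. We prove it in Section~\ref{sec:components}.

\medskip
Now let $k=n-3$. The \emph{monodromy group} is the group of permutations of the finite set $D_1\cap\dots\cap D_{n-3}$ obtained by moving the divisors along loops. It is also the Galois group of the enumerative problem \cite{Harris}. We call a collection of pairs \emph{primitive} if it satisfies the Cerberus condition and has no tight set $J$ with $1<|J|<n-3$.

\begin{maintheorem}\label{thm:monodromy}
Let $(S_1,i_1),\dots,(S_{n-3},i_{n-3})$ be primitive with Kapranov degree $N$, and suppose that some $S_j$ has at least five elements. Let $m$ be the degree of $\Phi\colon\Mbar_{0,n}\to\prod_j\Mbar_{0,S_j}$ onto its image.
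\begin{enumerate}
\item The Kapranov intersection is a union of $N/m$ fibers of $\Phi$, and the monodromy group induces every permutation of these fibers.
\item If the $S_j$ of size four are pairwise disjoint, for instance if there are none, then $m=1$ and the monodromy group is the symmetric group $\mathfrak S_N$.
\end{enumerate}
\end{maintheorem}

We prove Theorem~\ref{thm:monodromy} in Section~\ref{sec:monodromy}. Some restriction on the sets of size four is necessary. For the collection attached to a graph, exchanging $a$ with $a+v$ for all $a$ commutes with monodromy, so the group is not $\mathfrak S_N$ once $N>2$.

\medskip
Our last result shows that a redundant set of cross-ratios can be far from determining a general configuration. Let $G$ be a connected graph embedded in the sphere, with at least two edges and with no loops or bridges. Parallel edges are allowed. We use its vertices and faces as markings, so that $n=|E(G)|+2$. For an edge $e$, let $S_e$ consist of its two ends and its two adjacent faces. Let $\beta(G)$ be Crapo's beta invariant \cite{Crapo}.

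\begin{maintheorem}\label{thm:beta}
For every edge $e_0$ of $G$, we have
\[
\int_{\Mbar_{0,n}}\prod_{e\neq e_0}X_{S_e}=\beta(G).
\]
If $\beta(G)>0$, then the map given by all $n-2$ cross-ratios $f_{S_e}$ also has degree $\beta(G)$ onto its image.
\end{maintheorem}

The sets $S_e$ are the faces of a quadrangulation. Cross-ratio equations on quadrangulations are a basic discrete integrable system \cite{BS}. Reinke and Silversmith \cite{RS} related a different family of Kapranov degrees, with one class for each vertex of a graph, to the chromatic polynomial. We prove Theorem~\ref{thm:beta} in Section~\ref{sec:beta} by deletion and contraction.

\subsection*{Open questions}
The following problems are not settled here.
\begin{enumerate}
\item Is the monodromy group of a primitive collection symmetric unless the collection comes from a graph as in \cite{GGS}? Theorem~\ref{thm:monodromy} says nothing when every $S_j$ has size four, and we do not know whether $m>1$ ever occurs in it.
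\item Is every fibration of $\Mbar_{0,n}$ birationally one of those in Theorem~\ref{thm:connected}? This is the birational form of the conjecture in \cite{BM}.
\end{enumerate}

\subsection*{A note on the ground field}
We work over $\CC$. Theorem~\ref{thm:connected} then holds over every algebraically closed field, by Zariski's connectedness theorem applied to the same morphism over $\ZZ$.

\section{Connectedness}\label{sec:connected}

This section contains the proof of Theorem~\ref{thm:connected} and two applications. We use the positivity theorem in the following form.

\begin{theorem}[{\cite[Theorem A]{BELL}}]\label{thm:BELL}
If $(S_1,i_1),\dots,(S_k,i_k)$ satisfy the Cerberus condition, then $X_{S_1,i_1}\dotsm X_{S_k,i_k}\neq0$ in $H^*(\Mbar_{0,n})$.
\end{theorem}

The cited statement has $k=n-3$. The general case follows by appending copies of $([n],n)$.

\begin{lemma}\label{lem:surjective}
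If $U_1,\dots,U_k$ have size at least $4$ and $|U_J|-3\geq\sum_{j\in J}(|U_j|-3)$ for every nonempty $J$, then $\Mbar_{0,n}\to\prod_j\Mbar_{0,U_j}$ is surjective.
\end{lemma}

\begin{proof}
Choose $i_j\in U_j$. The class of a point pulls back to $\prod_jX_{U_j,i_j}^{|U_j|-3}$, which is nonzero by Theorem~\ref{thm:BELL}.
\end{proof}

\subsection{Localization of relations}
Fix sets $U_1,\dots,U_k\subseteq[n]$ of size at least $4$. We write
\[
Y=\prod_{j=1}^k\Mbar_{0,U_j},\qquad Y^\circ_J=\prod_{j\in J}M_{0,U_j},\qquad Y^\circ=Y^\circ_{[k]},
\]
and let $f\colon\Mbar_{0,n}\to Y$ be the product of the forgetful maps. The projection of $y\in Y^\circ$ to $Y_J^\circ$ is denoted $y_J$.

Let $x\in\Mbar_{0,n}$, and let $E$ be an irreducible component of the corresponding curve. Contracting the other components gives a map $\rho_E\colon[n]\to E$ whose image is the set of special points of $E$. Its fibers form a partition $\pi_E$ of $[n]$, and the locally closed stratum containing $x$ is $\prod_EM_{0,\pi_E}$.

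Suppose that $f(x)\in Y^\circ$. For each $j$ there is then a unique component $E$ such that $\rho_E$ is injective on $U_j$, namely the component that is not contracted by $f_{U_j}$. We call it the \emph{carrier} of $j$ at $x$. On the stratum of $x$, the map $f_{U_j}$ is the projection to $M_{0,\pi_E}$ followed by the forgetful map $M_{0,\pi_E}\to M_{0,U_j}$.

For a nonempty $J\subseteq[k]$, consider the partitions $\pi$ of $[n]$ in which every block meets every $U_j$ with $j\in J$ at most once. Each of them gives a product of forgetful maps
\[
\varphi_{\pi,J}\colon M_{0,\pi}\to Y_J^\circ.
\]
Let $\Delta_J\subseteq Y_J^\circ$ be the closure of the union of the critical values of these finitely many maps. Here a point is critical if the differential there is not surjective. By generic smoothness, $\Delta_J\neq Y_J^\circ$. If $|J|=1$, then the maps are smooth and $\Delta_J$ is empty.

A covector at $y\in Y^\circ$ is a tuple $\omega=(\omega_1,\dots,\omega_k)$ of covectors on the factors. Its \emph{support} is $\{j:\omega_j\neq0\}$.

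\begin{lemma}\label{lem:localize}
Suppose that $y=f(x)\in Y^\circ$, and that $\omega\in T_y^*Y$ pulls back to zero at $x$. For a component $E$ of the curve $x$, let $J_E$ be the set of indices in the support of $\omega$ whose carrier is $E$. If $J_E$ is nonempty, then $y_{J_E}\in\Delta_{J_E}$.
\end{lemma}

\begin{proof}
Restrict to the copy of $M_{0,\pi_E}$ through $x$ in the stratum of $x$. If the carrier of $j$ is not $E$, then $f_{U_j}$ is constant on this copy. Hence the nonzero covector $(\omega_j)_{j\in J_E}$ pulls back to zero under $\varphi_{\pi_E,J_E}$, and $y_{J_E}$ is a critical value of this map.
\end{proof}

Let $Z\subseteq Y^\circ$ be the set of $y$ for which there are disjoint nonempty sets $J,J'$ with $y_J\in\Delta_J$ and $y_{J'}\in\Delta_{J'}$. The two conditions involve disjoint sets of factors, so $Z$ is closed of codimension at least two.

\begin{corollary}\label{cor:localize}
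In the setting of Lemma~\ref{lem:localize}, suppose that $\omega\neq0$ and $y\notin Z$. Then the support of $\omega$ has at least two elements, and they all have the same carrier at $x$.
\end{corollary}

\begin{proof}
Since $y\notin Z$, exactly one $J_E$ is nonempty. It is not a singleton, because $\Delta_{J_E}\neq\varnothing$.
\end{proof}

We next show that two sets cannot move relative to each other in a complete family unless their carriers separate. Fix distinct $a,b,c\in U_1$. For $u\notin\{a,b,c\}$, let $z_u\colon\Mbar_{0,n}\to\PP^1$ be the map $f_{\{a,b,c,u\}}$, written as the position of $u$ when $a,b,c$ are placed at $0,1,\infty$. Let $z_a,z_b,z_c$ be the constants $0,1,\infty$.

\begin{lemma}\label{lem:affine}
Let $F\subseteq f^{-1}(Y^\circ)$ be connected and Zariski closed in $\Mbar_{0,n}$. If $1$ and $j$ have the same carrier at every point of $F$, then $z_u$ is constant on $F$ for every $u\in U_j$.
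\end{lemma}

\begin{proof}
Let $x\in F$, and let $E$ be the common carrier. In the coordinate on $E$ that places $\rho_E(a),\rho_E(b),\rho_E(c)$ at $0,1,\infty$, we have $z_u(x)=\rho_E(u)$ for all $u$. Since $\rho_E$ is injective on $U_j$, distinct elements $u,u'\in U_j$ give a morphism $(z_u,z_{u'})$ from $F$ to the complement of the diagonal in $\PP^1\times\PP^1$. This complement is affine, while $F$ is complete and connected. So the morphism is constant.
\end{proof}

\subsection{The Stein factorization}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
The map $f$ is surjective by Lemma~\ref{lem:surjective}. Let
\[
\Mbar_{0,n}\xrightarrow{\ g\ }Y'\xrightarrow{\ h\ }Y
\]
be its Stein factorization. Thus $Y'$ is normal and irreducible, $g$ is surjective with connected fibers, and $h$ is finite. If $\deg h=1$, then $h$ is an isomorphism and we are done.

Suppose that $\deg h>1$. The variety $Y$ is smooth, projective and rational, hence simply connected. By purity of the branch locus, $h$ has ramification index $e\geq2$ along some prime divisor $R\subset Y'$. Let $B=h(R)$. Near a general point of $R$, the divisor $R$ is Cartier and $h^*B=eR$. As $g$ is surjective, it follows that $f^*B$ is not reduced. A forgetful map pulls a boundary divisor back to a sum of distinct boundary divisors, so $B$ is not a component of $Y\setminus Y^\circ$.

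We can therefore choose $y'\in R$ such that $Y'$ is smooth at $y'$ and $y=h(y')\in Y^\circ\setminus Z$. Since $h$ is ramified at $y'$, some nonzero $\omega\in T_y^*Y$ pulls back to zero at $y'$. It then pulls back to zero at \emph{every} point of the connected set $F=g^{-1}(y')$. By Corollary~\ref{cor:localize}, after renumbering, $1$ and $2$ lie in the support of $\omega$ and have the same carrier at every point of $F$.

Condition \eqref{eq:strict} implies that $|U_i\cap U_j|\leq2$ for $i\neq j$. Choose $u\in U_2\setminus U_1$ and distinct $a,b,c\in U_1$. By Lemma~\ref{lem:affine}, the function $z_u$ is constant on $F$.

On the other hand, the set $T=\{a,b,c,u\}$ is contained in no $U_j$. The family $U_1,\dots,U_k,T$ therefore satisfies the hypothesis of Lemma~\ref{lem:surjective}. Indeed, for $T$ together with one $U_j$ we have $|U_j\cup T|\geq|U_j|+1$, and for $T$ together with two or more of the $U_j$ we use \eqref{eq:strict}. So $(f,z_u)$ maps onto $Y\times\PP^1$. Since $h$ is finite and $Y'$ is irreducible, $(g,z_u)$ maps onto $Y'\times\PP^1$. Thus $z_u(F)=\PP^1$, a contradiction.
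\end{proof}

\begin{remark}
Lemmas~\ref{lem:localize} and~\ref{lem:affine} do not use Theorem~\ref{thm:BELL}, and they give a short proof of its cross-ratio case, for which \cite{BELL} uses the GM-MDS theorem. Let $f_{U_1},\dots,f_{U_k}$ be a minimal algebraically dependent set of cross-ratios, and assume that $U_{[k]}=[n]$. The image of $f$ is a hypersurface. At a general point $y$ of it, a nonzero conormal vector has full support, and $y_J\notin\Delta_J$ for every nonempty $J\neq[k]$. So all carriers coincide along $f^{-1}(y)$, and each $z_u$ takes finitely many values there. Hence $f$ is generically finite and $n=k+2$, which violates the Cerberus condition.
\end{remark}

\subsection{Applications}
Let $S_1,\dots,S_\ell\subseteq[n]$ be arbitrary sets of size at least $4$. If \eqref{eq:strict} fails, replace a minimal subfamily for which it fails by its union, and repeat. The number of sets drops at each step, so we arrive at a family $U_1,\dots,U_k$ satisfying \eqref{eq:strict}.

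\begin{corollary}\label{cor:closure}
Let $L\subseteq\CC(M_{0,n})$ be the field generated by the fields $\CC(M_{0,S_j})$. The algebraic closure of $L$ in $\CC(M_{0,n})$ is $\CC(\prod_jM_{0,U_j})$. In particular, it is generated by cross-ratios and is purely transcendental over $\CC$.
\end{corollary}

\begin{proof}
The field $\CC(\prod_jM_{0,U_j})$ contains $L$, and it is algebraically closed in $\CC(M_{0,n})$ by Theorem~\ref{thm:connected}. It remains to see that each replacement gives an algebraic extension. Let $J$ be minimal among the sets violating \eqref{eq:strict}. List each $S_j$ with $j\in J$ a total of $|S_j|-3$ times, and keep any $|S_J|-3$ entries of the list. These entries satisfy the Cerberus condition. For a sublist that misses some index of $J$ this follows from minimality, and for any other sublist the union is $S_J$. By Theorem~\ref{thm:BELL}, the map $\Mbar_{0,S_J}\to\prod_{j\in J}\Mbar_{0,S_j}$ is generically finite onto its image.
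\end{proof}

A tree with leaf set $[n]$ \emph{displays} a trivalent tree $\mathcal T$ with leaf set $U$ if the subtree spanned by $U$ is a subdivision of $\mathcal T$. A \emph{nearest neighbor interchange} contracts an internal edge of a trivalent tree and resolves the resulting vertex in another way.

\begin{corollary}\label{cor:trees}
Suppose that $U_1,\dots,U_k$ satisfy \eqref{eq:strict}, and let $\mathcal T_j$ be a trivalent tree with leaf set $U_j$. Any two trivalent trees on $[n]$ that display every $\mathcal T_j$ are joined by a sequence of nearest neighbor interchanges through trees that display every $\mathcal T_j$.
\end{corollary}

\begin{proof}
The $\mathcal T_j$ define a point of $Y$. Its fiber is the union of the closed strata whose dual trees display every $\mathcal T_j$, and it is connected by Theorem~\ref{thm:connected}. The zero-dimensional strata in a closed stratum are the trivalent refinements of one tree, and these are connected by nearest neighbor interchanges. Two closed strata that meet share a zero-dimensional stratum, so the result follows.
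\end{proof}

The existence of a tree displaying every $\mathcal T_j$ is due to Gr\"unewald \cite{Grunewald}. When all the $U_j$ have an element in common, connectivity was already known, with no inequality required; see \cite{MMS}. In general, strictness cannot be dropped. The quartets $12|45$, $34|61$ and $56|23$ are displayed by exactly two trees, with cherries $12,34,56$ and $23,45,61$, and these are not adjacent.

\section{Components}\label{sec:components}

In this section, we combine Theorem~\ref{thm:connected} with Bertini's irreducibility theorem \cite[Theorem 3.3.1]{Lazarsfeld}. The latter states that if $V$ is irreducible and a morphism $V\to\PP^s$ has image of dimension at least two, then the preimage of a general hyperplane is irreducible.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
If tight sets $J$ and $J'$ intersect, then
\[
|S_{J\cup J'}|\leq|S_J|+|S_{J'}|-|S_{J\cap J'}|\leq|J\cup J'|+3,
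\]
so $J\cup J'$ is tight. Hence the maximal tight sets are disjoint. Put $U_a=S_{J_a}$, so that $|U_a|-3=|J_a|$. A union of two or more of the $J_a$ is not tight, which means that $U_1,\dots,U_r$ satisfy \eqref{eq:strict}. Let $f\colon\Mbar_{0,n}\to Y=\prod_a\Mbar_{0,U_a}$ be the product of the forgetful maps, where $Y$ is a point if $r=0$. By Theorem~\ref{thm:connected} and generic smoothness, the fibers of $f$ over a dense open set are smooth and irreducible.

Let $N$ be the product in the statement. The divisors $D_j$ with $j\in J_1\cup\dots\cup J_r$ are pulled back from general members of base-point-free linear series on $Y$. These members meet transversely in $N$ points, all lying in the open set above. So the corresponding $D_j$ intersect in $N$ disjoint smooth irreducible varieties, each with the same cohomology class.

We now add the remaining divisors one at a time and check that this description persists. Let $K$ be the set of indices used so far, let $V$ be one of the $N$ components of $\bigcap_{\ell\in K}D_\ell$, and let $j\notin K$. The index $j$ lies in no tight set. Hence the pairs indexed by $K$, together with two copies of $(S_j,i_j)$, satisfy the Cerberus condition. By Theorem~\ref{thm:BELL},
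\[
N\cdot[V]\cdot X_{S_j,i_j}^2=X_{S_j,i_j}^2\prod_{\ell\in K}X_{S_\ell,i_\ell}\neq0.
\]
So the image of $V$ in $\PP^{|S_j|-3}$ has dimension at least two. For general $D_j$, Bertini's theorems show that each $V\cap D_j$ is nonempty, smooth and irreducible, with class $[V]\cdot X_{S_j,i_j}$. This completes the induction.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

In this section, we prove Theorem~\ref{thm:monodromy} by fixing all divisors but one. Theorem~\ref{thm:components} shows that the fixed divisors cut out an irreducible curve, and the monodromy of the hyperplane sections of such a curve is known.

Put $d=n-3$. Let $(S_1,i_1),\dots,(S_d,i_d)$ be primitive with $|S_1|\geq5$, and let $\kappa_j\colon\Mbar_{0,n}\to\PP^{|S_j|-3}$ be the morphism given by $X_{S_j,i_j}$. Two points of $M_{0,n}$ have the same image under $\kappa_j$ if and only if they have the same image under $f_{S_j}$. By Theorem~\ref{thm:BELL}, we have $N>0$, and $\Phi$ is generically finite onto its image.

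\begin{lemma}\label{lem:curve}
For general $D_2,\dots,D_d$, the curve $C=D_2\cap\dots\cap D_d$ is irreducible. For general $x\in C$, the fiber of $\kappa_1|_C$ through $x$ is $\Phi^{-1}(\Phi(x))$, and it has $m$ points.
\end{lemma}

\begin{proof}
Irreducibility follows from Theorem~\ref{thm:components} and primitivity. The variety
\[
I=\{(x,D_2,\dots,D_d):x\in M_{0,n}\cap D_2\cap\dots\cap D_d\}
\]
is irreducible of dimension $d+s$, where $s=\sum_{j\geq2}(|S_j|-4)$. A general point on a general $C$ is a general point of $I$. In particular, $\Phi^{-1}(\Phi(x))$ has $m$ points. They all lie in the fiber of $\kappa_1|_C$ through $x$, because every $\kappa_j$ factors through $\Phi$.

Conversely, let $x'\in C$ satisfy $\kappa_1(x')=\kappa_1(x)$. The map $\kappa_1|_C$ is finite, and $C$ meets the boundary in finitely many points, so $x'\in M_{0,n}$. Let $J=\{j:\kappa_j(x')=\kappa_j(x)\}$. We have $1\in J$, and we must show that $J=[d]$.

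Fix a proper subset $J\subset[d]$ containing $1$. No subset of $J$ containing $1$ is tight, by primitivity and because $|S_1|\geq5$. Theorem~\ref{thm:BELL} gives $X_{S_1,i_1}\prod_{j\in J}X_{S_j,i_j}\neq0$. So the image of $(\kappa_j)_{j\in J}$ has dimension at least $|J|+1$. For $x$ in a dense open subset of $M_{0,n}$, the points $x'$ that give this set $J$ therefore form a family of dimension at most $d-|J|-1$.

Given such $x$ and $x'$, passing through both imposes one condition on $D_j$ if $j\in J$, and two independent conditions if $j\notin J$. The tuples $(x,x',D_2,\dots,D_d)$ that give $J$ thus form a family of dimension at most
\[
d+(d-|J|-1)+s-(d-|J|)=\dim I-1.
\]
This family does not dominate $I$, as required.
\end{proof}

The next argument is adapted from the study of global rigidity, where one moves a vertex whose deletion leaves a rigid graph \cite{JJS,Tanigawa}.

\begin{lemma}\label{lem:birational}
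If the $S_j$ of size four are pairwise disjoint, then $m=1$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be indeterminates, and let $\Omega$ be an algebraic closure of $\CC(x_1,\dots,x_n)$. Suppose that distinct points $x'_1,\dots,x'_n\in\PP^1(\Omega)$ have the same image under $\Phi$ as $x_1,\dots,x_n$. Then there are $g_j\in\PGL_2(\Omega)$ with $x'_u=g_jx_u$ for all $u\in S_j$. Since $S_{[d]}=[n]$, it suffices to show that all the $g_j$ are equal. The elements $g_i^{-1}g_j$ do not change when a projective transformation is applied to $x'$.

Fix $v\in[n]$. At most one $S_j$ of size four contains $v$, so we can choose $K\subset[d]$ of size $d-1$ with $|S_j\setminus v|\geq4$ for all $j\in K$. If $J\subseteq K$ and $|J|\geq2$, then primitivity gives $|S_J\setminus v|\geq|J|+3$. By Theorem~\ref{thm:BELL}, the map
\[
M_{0,[n]\setminus v}\to\prod_{j\in K}M_{0,S_j\setminus v}
\]
is generically finite onto its image.

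Let $\Omega_v\subset\Omega$ be the algebraic closure of $\CC(x_u:u\neq v)$. The fiber of this map through $(x_u)_{u\neq v}$ is finite and defined over $\Omega_v$. After a projective transformation, we may therefore assume that $x'_u\in\PP^1(\Omega_v)$ for all $u\neq v$. Since $|S_j\setminus v|\geq3$, every $g_j$ then lies in $\PGL_2(\Omega_v)$. If $v\in S_i\cap S_j$, then $g_i^{-1}g_j$ fixes $x_v$, which is transcendental over $\Omega_v$. Hence $g_i=g_j$.

We have shown that $g_i=g_j$ whenever $S_i$ meets $S_j$. There is no partition $[d]=J\sqcup J'$ into nonempty parts with $S_J\cap S_{J'}=\varnothing$, because the Cerberus condition would give $n\geq d+6$. So all the $g_j$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
Fix general $D_2,\dots,D_d$. By Lemma~\ref{lem:curve}, the image $\kappa_1(C)$ is an irreducible curve of degree $N/m$. If $D_1=\kappa_1^{-1}(H)$ for a general hyperplane $H$, then $D_1\cap C$ is a union of fibers of $\Phi$, one over each point of $H\cap\kappa_1(C)$.

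The monodromy group of the hyperplane sections of an irreducible complex projective curve is the full symmetric group \cite[Chapter III, Section 1]{ACGH}. We apply this to $\kappa_1(C)$ in its linear span. It shows that loops moving only $D_1$ already induce every permutation of the $N/m$ fibers. This proves (1), and (2) follows from Lemma~\ref{lem:birational}.
\end{proof}

\section{Quadrangulations}\label{sec:beta}

In this section, we prove Theorem~\ref{thm:beta}. We use three properties of the beta invariant \cite{Crapo}. It equals $1$ for a pair of parallel edges. It vanishes for a graph with at least two edges that has a loop or a bridge. If $e$ is neither a loop nor a bridge, then $\beta(G)=\beta(G/e)+\beta(G\setminus e)$.

Orient an edge $e$ from $u$ to $v$, and let $p$ and $q$ be the faces on its left and right. The cross-ratio
\[
y_e=\frac{x_u-x_p}{x_u-x_q}\cdot\frac{x_v-x_q}{x_v-x_p}
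\]
does not depend on the orientation. It is a coordinate on $\Mbar_{0,S_e}$ taking the value $1$ at the boundary point $uv|pq$. Each end of $e$ contributes one factor to $y_e$, and the factors around a vertex telescope. This gives the classical identity $\prod_ey_e=1$.

Let $T_G$ be the subtorus of $(\CC^*)^{E(G)}$ defined by this equation. It has dimension $n-3$. On the open subset of $\Mbar_{0,n}$ where no $y_e$ is $0$ or $\infty$, the $y_e$ define a proper morphism $\phi_G$ to $T_G$. Let $N(G)$ be its degree, with $N(G)=0$ if $\phi_G$ is not dominant.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Omitting $y_{e_0}$ identifies $T_G$ with $(\CC^*)^{n-3}$, so both assertions follow from $N(G)=\beta(G)$. We prove this by induction on the number of edges. If there are two, then they are parallel, $n=4$, and $N(G)=1$.

Suppose that there are at least three edges, and fix an edge $e$ with $u,v,p,q$ as above. Let $H\subset T_G$ be the prime divisor $y_e=1$. It is the torus $\prod_{e'\neq e}y_{e'}=1$, and any proper subset of the coordinates $y_{e'}$ with $e'\neq e$ is algebraically independent on it. As in the recursion of \cite{GGS} and \cite[Theorem B]{BELL}, the divisor $\phi_G^*H$ is the restriction of the sum of the boundary divisors
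\[
D_{P|Q}\cong\Mbar_{0,P\cup\star}\times\Mbar_{0,Q\cup\star}\quad\text{with $u,v\in P$ and $p,q\in Q$.}
\]
By the projection formula, $N(G)$ is the sum of their degrees over $H$.

Suppose that $D_{P|Q}$ dominates $H$. No $y_{e'}$ with $e'\neq e$ is constant on it, so $|S_{e'}\cap P|\neq2$. Each such $y_{e'}$ is therefore pulled back from one of the two factors, and the image of $D_{P|Q}$ is a product along the resulting partition of the coordinates. But $H$ is not a product along any partition into two nonempty sets. So the map to $H$ factors through one of the two factors. The other factor must then be a point, which means that $P=\{u,v\}$ or $Q=\{p,q\}$.

Consider $P=\{u,v\}$. If some edge $e'$ is parallel to $e$, then $y_{e'}$ is constant on $D_{P|Q}$ and the degree is $0$. In this case $G/e$ has a loop, so $\beta(G/e)=0$ as well. Otherwise $G/e$ has no loops or bridges, and the map from $D_{P|Q}$ to $H=T_{G/e}$ is $\phi_{G/e}$. Its degree is $\beta(G/e)$ by induction.

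Similarly, consider $Q=\{p,q\}$. If another edge lies between $p$ and $q$, then the degree is $0$, and $\beta(G\setminus e)=0$ because that edge is a bridge of $G\setminus e$. Otherwise the map is $\phi_{G\setminus e}$, of degree $\beta(G\setminus e)$. We conclude that $N(G)=\beta(G/e)+\beta(G\setminus e)=\beta(G)$.
\end{proof}

\begin{remark}
For $G=K_4$, the sets $S_e$ are the six faces of a cube, and the identity $\prod_ey_e=1$ is the one behind Miquel's six circles theorem. Since $\beta(K_4)=2$, these six cross-ratios determine a general configuration of eight points only up to two choices. The wheel with $r$ spokes has beta invariant $r-1$, so the number of choices is unbounded as $G$ varies.
\end{remark}

\end{document}
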